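\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Exact Exponent of Control by Adding Votes\\ for $r$-Approval in 2-Peaked Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study constructive control by adding votes for $r$-Approval in 2-peaked elections. Yang and Guo solved this problem in polynomial time for every constant $r$, using a table with $3r$ dimensions. We determine the optimal exponent. For every constant $r\ge4$, a randomized algorithm decides whether adding $R$ votes suffices in time $O(|\E|)+R^{2r-4+o(1)}$, where $|\E|$ is the input size. Under the Strong Exponential Time Hypothesis (SETH), the exponent $2r-4$ cannot be lowered for any $r\ge4$. We also show that the problem is W[1]-hard with respect to $r$. Our proofs have two byproducts. First, the determinant of a matrix of affine forms in $k\ge3$ variables can be expanded in time almost linear in the number of its possible monomials, even over truncated power series. Second, exact matching with $k\ge3$ color constraints in $N$-vertex bipartite graphs can be solved in randomized time $N^{k+o(1)}$, which is optimal under SETH.
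\end{abstract}

\section{Introduction}

Whoever organizes an election can influence its outcome by deciding who takes part. Bartholdi, Tovey and Trick~\cite{BTT} asked how hard it is to compute such an intervention. In \emph{control by adding votes}, the organizer may admit at most $R$ unregistered votes and wants a distinguished candidate to win. We consider this problem for $r$-Approval, where every voter supports her $r$ favorite candidates.

The complexity depends on the structure of the preferences. In unrestricted elections the problem is polynomial-time solvable for $r\le3$ and NP-complete for $r\ge4$~\cite{Lin}. In the single-peaked elections of Black~\cite{Black}, it is polynomial-time solvable for all $r$~\cite{FHHR}. Yang and Guo~\cite{YG} located the border between these cases by allowing a bounded number of peaks in each vote. With three peaks, the problem is NP-complete for every $r\ge4$. With two peaks, it is NP-complete if $r$ belongs to the input, but polynomial-time solvable for every constant $r$. Their dynamic program for this last case fills a table with $3r$ dimensions. For $r=4$, $n_1$ registered votes and $n_2$ unregistered votes, they bound its size by $n_2R(n_1+R)^{10}$.

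Later work treated other voting rules~\cite{YG18} and other domains. In particular, Yang~\cite{Yang} showed that the problem is fixed-parameter tractable (FPT) with respect to $r$ if every vote is single-peaked on one of two fixed axes. For 2-peaked elections we know of no faster algorithm than that of~\cite{YG}, and of no result showing that the exponent must grow with $r$.

We show that the right exponent is $2r-4$, for every $r\ge4$. We also show that an FPT-algorithm with respect to $r$ is impossible unless $\mathrm{FPT}=\mathrm{W}[1]$. Table~\ref{tab} places these results among the known ones. Our algorithm is randomized, whereas that of~\cite{YG} is deterministic.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
 & 1 peak & 2 peaks & 3 or more peaks\\ \hline\hline
$r\le3$ & P \cite{FHHR} & P \cite{Lin} & P \cite{Lin}\\ \hline
 & & P \cite{YG} & \\
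constant $r\ge4$ & P \cite{FHHR} & \textbf{time} $O(|\E|)+R^{2r-4+o(1)}$ (Theorem~\ref{thm:alg}) & NP-complete \cite{YG}\\
 & & \textbf{optimal under SETH} (Theorem~\ref{thm:seth}) & \\ \hline
unbounded $r$ & P \cite{FHHR} & NP-complete \cite{YG} & NP-complete \cite{YG}\\
 & & \textbf{W[1]-hard w.r.t.\ $r$} (Theorem~\ref{thm:w1}) & \\ \hline
\end{tabular}
\caption{Control by adding votes for $r$-Approval. New results are in bold.}
\label{tab}
\end{table}

The table of~\cite{YG} records about $2r$ scores near the distinguished candidate and about $r$ scores in a window that slides along the axis. We remove the window by encoding its constraints as a perfect matching and using a determinant with random entries, following Lov\'asz~\cite{Lov} and Mulmuley, Vazirani and Vazirani~\cite{MVV}. This leaves $2r-3$ counters. We remove one more by showing that a Lagrangian relaxation is tight up to $O(\log R)$. Relaxing budgets and then patching solutions together is an idea from budgeted matching~\cite{BBGS,GRSZ}. The lower bounds start from the hardness of \textsc{Subset Sum}~\cite{ABHS,BLT} and pass through its vector version, as in~\cite{BDW}.

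To reach the exact exponent, we must also avoid paying for one determinant per evaluation point. This leads to the two byproducts. Lemma~\ref{lem:det} expands an $N\times N$ determinant in $k\ge3$ variables over $\F[t]/(t^P)$ in time $N^{k+o(1)}\tO(P)$. It builds on the block Krylov method of Coppersmith~\cite{Cop} and Kaltofen and Villard~\cite{KV}. We shrink the block size while the degree grows, a trade-off similar in spirit to that of Kinoshita and Li~\cite{KL}. Corollary~\ref{cor:match} applies the lemma to perfect matchings with prescribed color counts.

\section{Preliminaries}

\textbf{$r$-Approval.} An election $(\mathcal C,\Pi_{\mathcal V})$ consists of a set of candidates and a multiset of votes, which are linear orders of $\mathcal C$. A vote \emph{approves} its first $r$ candidates. The score $SC(c)$ is the number of votes in $\Pi_{\mathcal V}$ that approve $c$. The candidates of highest score are the winners.

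\medskip\noindent
\textbf{2-peaked elections.} Fix an order $\mathcal L$ of the candidates. A vote is \emph{single-peaked} if its preference decreases as we move away from its top candidate in either direction along $\mathcal L$. It is \emph{2-peaked} if $\mathcal L$ can be cut into at most two intervals on each of which the vote is single-peaked. If all votes are 2-peaked, $\mathcal L$ is called a \emph{2-harmonious order}.

\begin{observation}\label{obs:two}
A set of $r$ candidates is the approved set of some 2-peaked vote if and only if it is a union of at most two intervals of $\mathcal L$.
\end{observation}

Necessity is observed in~\cite{YG}. For sufficiency, cut $\mathcal L$ between the intervals. On each part, rank the interval first and then move outwards. Merge the two rankings with the intervals on top.

\medskip\noindent
\textbf{Problem definition.} We use the name given to the problem in~\cite{YG}.
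\begin{quote}
\textsc{$r$-AV-2}\\
\emph{Input:} An election $(\mathcal C,\Pi_{\mathcal V})$, a candidate $p$, a multiset $\Pi_{\mathcal T}$ of unregistered votes, an order $\mathcal L$ that is 2-harmonious for all these votes, and an integer $0\le R\le|\Pi_{\mathcal T}|$.\\
\emph{Question:} Can $p$ be made to win by adding at most $R$ votes of $\Pi_{\mathcal T}$?
\end{quote}
We write $|\E|$ for the size of an instance $\E$. Put $\delta=1$ if $p$ must be the only winner, and $\delta=0$ if $p$ may share the victory.

Adding a vote that does not approve $p$ never helps, and adding one that approves $p$ never hurts. We therefore assume that all unregistered votes approve $p$, lowering $R$ to their number if necessary. The \emph{quota} of a candidate $c\ne p$ is
\[u(c)=SC(p)+R-\delta-SC(c).\]
A submultiset of $\Pi_{\mathcal T}$ is \emph{feasible} if every $c\ne p$ is approved by at most $u(c)$ of its votes.

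\begin{observation}\label{obs:quota}
An instance is a Yes-instance if and only if some $R$ unregistered votes are feasible.
\end{observation}

\noindent
\textbf{Hypotheses.} \textsc{Subset Sum} asks whether some of $s$ given positive integers add up to a target $T$. We use two known lower bounds.
\begin{itemize}
\item Under SETH, for every $\varepsilon>0$ there is $\eta>0$ such that \textsc{Subset Sum} has no $O(T^{1-\varepsilon}2^{\eta s})$-time algorithm~\cite{ABHS}.
\item Under the Exponential Time Hypothesis (ETH), there is $\eta>0$ such that it has no $O(T^{\eta}2^{\eta s})$-time algorithm~\cite{BLT}.
\end{itemize}
When we speak of randomized algorithms, the hypotheses are meant to cover them too.

\medskip\noindent
\textbf{Remarks.} All results hold for both values of $\delta$. Randomized algorithms err with probability at most $1/3$. The notation $\tO$ hides logarithmic factors, and $\|\cdot\|$ is the $\ell_1$-norm. Throughout, $d=2r-4$.

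\section{2-Peaked Elections}

The first theorem improves the algorithm of Yang and Guo.

\begin{theorem}\label{thm:alg}
For every constant $r\ge4$, \textsc{$r$-AV-2} can be solved by a randomized algorithm in time $O(|\E|)+R^{2r-4+o(1)}$.
\end{theorem}

The second shows that no further polynomial improvement is possible, for any of these values of $r$.

\begin{theorem}\label{thm:seth}
Let $r\ge4$ and $\varepsilon>0$. Unless SETH fails, no randomized algorithm solves \textsc{$r$-AV-2} in time $O(|\E|+R^{2r-4-\varepsilon})$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:alg}}

In this subsection hidden constants depend on $r$. We reject if some quota is negative. Number the candidates consecutively along $\mathcal L$ so that $p=0$. A candidate $c$ is \emph{near} if $1\le|c|\le r-2$ and \emph{far} if $|c|\ge r-1$. By adding candidates that nobody approves, we may assume that there are exactly $d$ near candidates.

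The far candidates approved by an unregistered vote are consecutive. Indeed, if the approved interval around $p$ reaches a far candidate, then it already has $r$ members, of which only one is far. Otherwise all approved far candidates belong to the second interval, which lies on one side of $p$.

We add one far candidate of quota $R$, and regard it as approved by the votes that approve no other far candidate. We then renumber the far candidates $1,\dots,m$, keeping their order. The \emph{type} of a vote is the set of near candidates it approves. Every vote now has a nonempty \emph{far interval}, whose length is at most $r-1$ and is determined by the type. Votes with the same type and far interval form a \emph{class}.

\begin{lemma}\label{lem:kernel}
In time $O(|\E|)$ we can pass to an equivalent instance with $n=O(R)$ unregistered votes, in which $m=O(n)$, every quota is at most $n$, and the quotas sum to $O(n)$.
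\end{lemma}
\begin{proof}
First truncate each class to the smallest quota of a candidate other than $p$ that it approves. No feasible set uses more of its votes. Then keep at most $r^2R$ votes of each type, chosen arbitrarily.

To justify the second step, take a feasible set $S$ of $R$ votes with as few discarded votes as possible, and suppose that $v\in S$ was discarded. Call a far candidate \emph{full} if $S$ exhausts its quota. The quotas of the full candidates sum to at most $(r-1)R$. A far candidate $c$ is approved by at most $r-1$ classes of the type of $v$, and each of them has at most $u(c)$ votes. So at most $(r-1)^2R$ kept votes of this type approve a full candidate. Since $r^2R>(r-1)^2R+R$, some kept vote of this type lies outside $S$ and approves no full candidate. It can replace $v$, a contradiction.

Finally, delete the far candidates that no remaining vote approves, and lower each quota to at most the number of remaining votes approving the candidate.
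\end{proof}

We may assume that $n\ge R$ and that $R$ is large, since otherwise the answer is found in constant time. Let $\opt$ be the largest size of a feasible set. Our aim is to compute it.

Call a set $S$ of votes \emph{far-feasible} if it respects the quotas of the far candidates. Index the near candidates by $1,\dots,d$. Let $\mathbf u\in\mathbb Z^d$ list their quotas, and let $w(S)\in\mathbb Z^d$ list the approvals they receive from $S$. For $\lambda\in\mathbb R^d$ put
\[\val_\lambda(S)=|S|+\lambda\cdot(\mathbf u-w(S)),\qquad
\Lambda(\lambda)=\max\{\val_\lambda(S): S\text{ is far-feasible}\}.\]

\begin{lemma}\label{lem:gap}
$\min_{\lambda\in[0,1]^d}\Lambda(\lambda)\le\opt+O(\log n)$.
\end{lemma}
\begin{proof}
Describe a set of votes by the vector that counts its votes in each class, and extend $|\cdot|$ and $w$ linearly. Let $Q$ be the polytope defined by the class sizes, nonnegativity and the far quotas. The far constraints form an interval matrix, which is totally unimodular, so $Q$ is integral. By the minimax theorem, some $x\in Q$ satisfies
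\begin{equation}\label{eq:minimax}
\min_{\lambda\in[0,1]^d}\Lambda(\lambda)=|x|-\sum_{h=1}^d\max\{0,w_h(x)-\mathbf u_h\}.
\end{equation}
Again by total unimodularity, $x$ is a convex combination of integer vectors $z^1,\dots,z^s\in Q$ with $\lfloor x\rfloor\le z^i\le\lceil x\rceil$.

Sort the classes by the left ends of their far intervals. We maintain a partition of this list into \emph{runs} of consecutive classes, each with a probability distribution on $z^1,\dots,z^s$. These define a vector $x'$, which on each run is the corresponding average. A run is \emph{pure} if its distribution is concentrated on one vector. We keep $|x'|=|x|$ and $w(x')=w(x)$, and start with a single run and $x'=x$.

In one round, halve every impure run that has more than one class, giving both halves its distribution. Then consider all ways to change the distributions of the impure runs that preserve $|x'|$ and $w(x')$. They form a polytope with one equation per run and $d+1$ further equations. At a vertex, at most $d+1$ runs are impure. Move to such a vertex. After $\lceil\log_2n\rceil$ rounds there are $O(\log n)$ runs, and every impure run is a single class.

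Call a far candidate \emph{bad} if the classes approving it do not all lie in one pure run. A bad candidate is within distance $r$ of the left end of the first or last class of some run. So there are $O(\log n)$ bad candidates, and they are approved by $O(\log n)$ classes. Obtain $z$ from $x'$ by lowering the entries of these classes to those of $\lfloor x\rfloor$.

The vector $z$ is integral. At a bad candidate its load is at most that of $x$, and at any other far candidate its load is at most that of some $z^i$. Hence $z$ is far-feasible. Moreover, $|z|\ge|x|-O(\log n)$ and $w(z)\le w(x)$. Deleting at most $\lceil\max\{0,w_h(x)-\mathbf u_h\}\rceil$ votes for each $h$ makes it feasible. Comparing with~\eqref{eq:minimax} finishes the proof.
\end{proof}

The main tool is the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:det}
Fix $k\ge3$. Let $\F$ be a prime field with $N^{k+2}\le|\F|\le N^{O(1)}$, and let $M_0,\dots,M_k$ be $N\times N$ matrices over $\F[t]/(t^P)$. Suppose that
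\[D(y)=\det(M_0+y_1M_1+\dots+y_kM_k)\]
is nonzero modulo $t$. Then a randomized algorithm computes all coefficients of $D$ in time $N^{k+o(1)}\tO(P)$, with error probability $o(1)$ as $N\to\infty$.
\end{lemma}

\noindent
\textbf{The matching.} Build a digraph on the nodes $0,\dots,m$ as follows. For each far candidate $c$, add $u(c)$ \emph{filler} arcs from $c-1$ to $c$. For each vote with far interval $[i,j]$, add a path of $d$ arcs from $i-1$ to $j$ through new inner nodes. For $h<d$, the $h$-th arc of this path has label $y_h$ if the vote approves the near candidate $h$. All other arcs have label $1$.

Put $\sigma(i)=u(i+1)-u(i)$ for $0\le i\le m$, with $u(0)=u(m+1)=0$, and put $\sigma=0$ at inner nodes. Call a set of arcs \emph{balanced} if its outdegree minus its indegree is $\sigma$ at every node. This holds exactly when the set consists of whole paths and fillers that together cover each far candidate $c$ exactly $u(c)$ times. So the sets of votes occurring in balanced sets are exactly the far-feasible sets.

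Now form a bipartite graph. One side consists of the arcs. The other side has $\operatorname{indeg}(i)+\sigma(i)$ copies of each node $i$, a number that is nonnegative because of the fillers. Each arc is adjacent to the copies of its two ends. Both sides have the same size $N=\Theta(n)$. If the arcs in a set $X$ are assigned to their tails and all others to their heads, then node $i$ receives
\[\operatorname{outdeg}_X(i)+\operatorname{indeg}(i)-\operatorname{indeg}_X(i)\]
arcs. Hence the sets of arcs that perfect matchings assign to their tails are exactly the balanced sets. In this way every perfect matching represents a far-feasible set, and every far-feasible set is represented.

\medskip\noindent
\textbf{The multipliers.} For a given $\lambda$, let it cost $\lambda\cdot w(\{v\})-1$ to match the last arc of a vote $v$ to a copy of its tail. All other edges are free. A matching that represents $S$ costs $\lambda\cdot\mathbf u-\val_\lambda(S)$. So the Hungarian method evaluates $\Lambda(\lambda)$ with $O(n^3)$ arithmetic operations.

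The function $\Lambda$ is convex and $O(n)$-Lipschitz, and $d$ is constant. The ellipsoid method therefore minimizes it over $[0,1]^d$, up to an additive error of $1$, with polylogarithmically many evaluations~\cite{GLS}. Choose a prime $q$ with $n<q\le2n$, and round the result to $\lambda=a/q$ with $a\in\{1,\dots,q-1\}^d$. This changes $\Lambda$ by at most $d$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:gamma}
\Lambda(\lambda)\le\opt+\gamma
\end{equation}
for an integer $\gamma=O(\log n)$ that depends only on $r$ and $n$.

Multiply the costs for this $\lambda$ by $q$, and subtract an optimal integral dual solution. Every edge $e$ now has an integer cost $c_e\ge0$, and a perfect matching representing $S$ has total cost
\begin{equation}\label{eq:cost}
q\bigl(\Lambda(\lambda)-\val_\lambda(S)\bigr)=q\Lambda(\lambda)-a\cdot\mathbf u+a\cdot w(S)-q|S|.
\end{equation}

\noindent
\textbf{The determinant.} Put $k=d-1=2r-5\ge3$ and $P=q\gamma+1$, and choose a field $\F$ as in Lemma~\ref{lem:det}. In the $N\times N$ matrix of the bipartite graph, give each edge $e$ the entry $\xi_et^{c_e}$, where $\xi_e\in\F$ is uniformly random. If $e$ joins an arc to a copy of its tail, multiply the entry by the label of the arc. Non-edges get the entry $0$. Let $D$ be the determinant.

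Distinct perfect matchings contribute distinct monomials in the $\xi_e$. So the coefficient of $y_1^{w_1}\cdots y_k^{w_k}t^j$ in $D$, viewed as a polynomial in the $\xi_e$, is nonzero exactly when some far-feasible $S$ has $w_h(S)=w_h$ for all $h\le k$ and has cost~\eqref{eq:cost} equal to $j$. If it is nonzero, the random choice keeps it nonzero with probability at least $1-N/|\F|$, by the Schwartz--Zippel lemma.

Some matching has cost $0$, so $D$ is nonzero modulo $t$ with probability $1-o(1)$. Lemma~\ref{lem:det} then computes $D$ modulo $t^P$ in time $N^{k+o(1)}\tO(P)=R^{2r-4+o(1)}$.

Each monomial of $D$ determines both $w(S)$ and $|S|$. Indeed, it gives $w_1(S),\dots,w_{d-1}(S)$ directly, and then~\eqref{eq:cost} gives $a_dw_d(S)-q|S|$. Since $a_d$ is invertible modulo $q$ and $0\le w_d(S)\le n<q$, we obtain $w_d(S)$ and then $|S|$. We output the largest $|S|$ found with $w(S)\le\mathbf u$.

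If $D$ was computed correctly, the output is at most $\opt$. Conversely, a largest feasible set $S^*$ has $\val_\lambda(S^*)\ge\opt$. By~\eqref{eq:gamma} its cost is at most $q\gamma<P$, so its monomial is found with probability $1-o(1)$. Thus the output is $\opt$ with probability $1-o(1)$, and Observation~\ref{obs:quota} gives the answer. \qed

\subsection{Proof of Theorem~\ref{thm:seth}}

An instance of \textsc{Vector Subset Sum} consists of vectors $x^1,\dots,x^s,\mathbf t\in\mathbb N^d$ and asks whether some of the $x^i$ add up to $\mathbf t$. We require every $x^i$ to have a positive first coordinate, and we write $X=\sum_i\|x^i\|$.

\begin{lemma}\label{lem:red}
For $r\ge4$, an instance of \textsc{Vector Subset Sum} in dimension $2r-4$ can be transformed in time $r^{O(1)}\tO(X^3)$ into an equivalent instance of \textsc{$r$-AV-2} with $R\le2X$.
\end{lemma}
\begin{proof}
We may assume that $0<\|\mathbf t\|<X$, since the other cases are trivial. Put $L=r-1\ge3$.

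A \emph{shape} is a pair $(a,b)$ of nonnegative integers with $a+b\le L-1$. A vote of this shape approves the candidates $-a,\dots,b$, where $p=0$, and an interval of $L-a-b$ far candidates, called its \emph{tile}. A \emph{domino} consists of two shapes $(a,b)$ and $(a',b')$ with $a+b+a'+b'=L$. Its two tiles have total length $L$. Its \emph{vector} in $\mathbb N^d$ counts the approvals that its two votes give to the near candidates. This vector has norm $L$ and entries at most $2$.

We claim that the domino vectors span $\mathbb R^d$. For $1\le i\le L-1$, let $\alpha_i$ and $\beta_i$ be the indicator vectors of $\{-i,\dots,-1\}$ and $\{1,\dots,i\}$. Together they form a basis. The dominoes $\{(i,0),(0,L-i)\}$ and $\{(i,L-1-i),(0,1)\}$ have the vectors
\[\alpha_i+\beta_{L-i}\qquad\text{and}\qquad\alpha_i+\beta_{L-1-i}+\beta_1.\]
Work modulo the span of all domino vectors. Subtracting these two for $1\le i\le L-2$ gives $\beta_j\equiv j\beta_1$ for all $j$. By symmetry, $\alpha_j\equiv j\alpha_1$. Hence $i\alpha_1+(L-i)\beta_1\equiv0$ for $i=1,2$, so $\alpha_1\equiv\beta_1\equiv0$. This proves the claim.

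Choose dominoes $1,\dots,d$ with linearly independent vectors $g_1,\dots,g_d$. Let domino $1$ be $\{(L-1,0),(0,1)\}$, whose tiles have lengths $1$ and $L-1$.

\textbf{Candidates:} There are $p$, the $d$ near candidates, and a \emph{segment} of $L\|x^i\|$ far candidates for each $i$. Each of these candidates except $p$ also has its own block of $L$ dummy candidates.

\textbf{2-Harmonious Order:} The near candidates surround $p$. They are followed by the segments, and then by the dummy blocks.

\textbf{Unregistered Votes:} We tile the segment of $x=x^i$ in two ways and create one vote for each tile.
\begin{itemize}
\item The \emph{plain tiling} consists of $\|x\|$ tiles of shape $(0,0)$.
\item The \emph{active tiling} begins with the short tile of domino $1$ and ends with its long tile. Between them come $x_1-1$ further copies of domino $1$ and $x_j$ copies of domino $j$ for each $j\ge2$. Each copy is placed as two adjacent tiles, a shorter one first.
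\end{itemize}
The plain tiling has $\|x\|$ votes and approves no near candidate. The active tiling has $2\|x\|$ votes and gives the near candidates the approvals $\sum_jx_jg_j$.

Measure positions from the start of the segment. The inner tile boundaries of the plain tiling are multiples of $L$. Those of the active tiling are congruent modulo $L$ to $1$ or to $1+\ell$, where $1\le\ell\le\lfloor L/2\rfloor\le L-2$. So the two tilings share no inner boundary. Consequently, they are the only partitions of the segment into the available tiles.

\textbf{Registered Votes:} Put $R=X+\|\mathbf t\|$. We prescribe the quota $u(c)=1$ for every candidate in a segment, and the quota vector $\sum_j\mathbf t_jg_j$ for the near candidates. These quotas are at most $2\|\mathbf t\|\le R-1$. For each such candidate $c$, create $R-\delta-u(c)$ votes that approve $c$ and its dummy block. Then $SC(p)=0$, the quotas are as prescribed, and the dummies have nonnegative quotas.

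All votes can be made 2-peaked by Observation~\ref{obs:two}. There are $O(r^2X)$ candidates and $O(rX^2)$ votes, which gives the time bound.

$(\Rightarrow)$ Suppose that some of the $x^i$ add up to $\mathbf t$. Take their active tilings and the plain tilings of the other segments. These are $X+\|\mathbf t\|=R$ votes, and they are feasible.

$(\Leftarrow)$ Suppose that $R$ unregistered votes are feasible. They give $LR$ approvals to the near candidates and the segments. The quotas of these candidates sum to $L\|\mathbf t\|+LX=LR$, so every one of them is met exactly. Each segment is therefore partitioned into tiles and carries one of its two tilings. Let $x$ be the sum of the vectors whose tiling is active. Then $\sum_jx_jg_j=\sum_j\mathbf t_jg_j$, and independence gives $x=\mathbf t$.
\end{proof}

Now take a \textsc{Subset Sum} instance with $s$ numbers, all at most the target $T$. Put $B=\lceil T^{1/d}\rceil$. Write each number as $\sum_{j=1}^dx_jB^{j-1}$ with $1\le x_1\le B$ and $0\le x_j<B$ for $j\ge2$. A subset has sum $T$ exactly when its digit vectors add up to some $\mathbf t\in\{0,\dots,sB\}^d$ with $\sum_j\mathbf t_jB^{j-1}=T$. Each coordinate of such a $\mathbf t$ is determined modulo $B$ by the earlier ones, so there are at most $(s+1)^d$ choices. We obtain
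\begin{equation}\label{eq:split}
\text{at most $(s+1)^d$ instances of \textsc{Vector Subset Sum}, each with $X\le dsB$.}
\end{equation}
Suppose that an algorithm as in the theorem exists, where we may take $\varepsilon<1$. Since $d\ge4$, Lemma~\ref{lem:red} lets us solve each instance in time $O(X^{d-\varepsilon})$. After repeating to reduce the error, we solve \textsc{Subset Sum} in time $s^{O(1)}T^{1-\varepsilon/d}$. This contradicts SETH. \qed

\subsection{Matchings with Several Colors}

The same tools settle the exponent of a matching problem.

\begin{corollary}\label{cor:match}
Fix $k\ge3$. Consider bipartite graphs with $N$ vertices on each side, in which every edge is uncolored or has one of $k$ colors. A randomized algorithm lists the color-count vectors of all perfect matchings in time $N^{k+o(1)}$. Under SETH, deciding whether one given vector occurs is impossible in time $O(N^{k-\varepsilon})$ for any $\varepsilon>0$.
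\end{corollary}
\begin{proof}
First test whether there is a perfect matching. If so, give each edge $e$ the entry $\xi_e$, multiplied by $y_j$ if $e$ has color $j$, and apply Lemma~\ref{lem:det} with $P=1$. The probability that the random $\xi_e$ cancel some coefficient is at most $(N+1)^kN/|\F|=o(1)$.

For the lower bound, use~\eqref{eq:split} with $k$ in place of $d$. Represent each vector $x$ by a separate cycle of length $2\|x\|+2$. One of its two perfect matchings is uncolored, and the other has $x_j$ edges of color $j$ for each $j$. Then $N=O(sT^{1/k})$, and we conclude as above.
\end{proof}

\section{Parameterized Complexity}

We now treat $r$ as a parameter. The following theorem strengthens the NP-completeness result of~\cite{YG} for unbounded $r$. It also separates 2-peaked elections from the two-axes elections of~\cite{Yang}.

\begin{theorem}\label{thm:w1}
\textsc{$r$-AV-2} is W[1]-hard with respect to $r$. Unless ETH fails, it cannot be solved in time $f(r)\,|\E|^{o(r)}$ for any function $f$.
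\end{theorem}
\begin{proof}
We reduce from the W[1]-hard problem \textsc{Multicolored Clique}~\cite{FHRV}, using a standard encoding. The vertices $1,\dots,n$ are divided into $\kappa$ parts, and we seek a clique with one vertex in each part. We use a \emph{counter} coordinate for each part and for each unordered pair of parts, and a \emph{check} coordinate for each ordered pair of distinct parts.

A vertex $v$ in part $i$ gives a vector with $1$ in the counter of $i$ and with $v$ in every check coordinate $(i,j)$. An edge $vv'$, with $v$ in part $i$ and $v'$ in part $j$, gives a vector with $1$ in the counter of $\{i,j\}$, with $n-v$ in $(i,j)$, and with $n-v'$ in $(j,i)$. All other entries are $0$. The target is $1$ in every counter and $n$ in every check coordinate. The counters force one vertex per part and one edge per pair, and the checks force the edges to join the chosen vertices.

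Add a first coordinate that is $1$ in every vector and $\kappa+\binom\kappa2$ in the target. Pad with zeros to an even dimension of at least $4$. Lemma~\ref{lem:red} now gives an equivalent instance of \textsc{$r$-AV-2} of polynomial size with $r=O(\kappa^2)$.

For the second statement, combine~\eqref{eq:split} with Lemma~\ref{lem:red}. For fixed $r$, we obtain $s^{O(1)}$ elections of size $s^{O(1)}T^{4/d}$. Given $\eta>0$, an $f(r)|\E|^{o(r)}$-time algorithm with $r$ sufficiently large would solve \textsc{Subset Sum} in time $s^{O(1)}T^\eta$. This contradicts ETH.
\end{proof}

\section{Conclusion}

For every $r\ge4$, control by adding votes for $r$-Approval in 2-peaked elections has exponent exactly $2r-4$ in the number of added votes, assuming SETH. The dependence of the exponent on $r$ is already forced by the weaker assumption $\mathrm{FPT}\ne\mathrm{W}[1]$.

Two questions remain. First, we do not know whether a deterministic algorithm can reach the same exponent. Second, our hard instances have $\Theta(R)$ unregistered votes but $\Theta(R^2)$ registered ones. The bounds are thus tight in $R$ and in the number of unregistered votes. In terms of the total number of votes, they place the exponent only between $r-2$ and $2r-4$.

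\section*{Appendix}

\textbf{Proof of Lemma~\ref{lem:det}}

\medskip\noindent
We will compute the traces of the powers of a matrix $A(y)$, together with projections $UA(y)^jV$ of size $b\times b$. About $N/b$ terms of these sequences determine the later ones. Early terms have low degree in $y$, so the expensive work with large $b$ is needed at only a few points. The difficulty is that we cannot divide by multiples of $t$ without losing precision. Claims~\ref{cl:shift}--\ref{cl:fast} control this loss. For earlier work on recurrences over truncated power series, see~\cite{HNS}.

Let $\OO=\F[[t]]$. A matrix over $\F((t))$ is \emph{integral} if its entries lie in $\OO$. For a polynomial $f$ over $\OO$, let $\nu(f)$ be the least $t$-adic valuation of a coefficient. A \emph{random} element of $\OO$ has independent uniform coefficients, of which the algorithm draws only those it needs. The value of $f$ at an integral point has valuation at least $\nu(f)$. At a random point equality holds, except with probability at most $\deg f/|\F|$, by the Schwartz--Zippel lemma.

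We use quasi-linear algorithms for polynomial multiplication, power series division and exponentiation, evaluation and interpolation on grids, and Taylor shifts~\cite{GG}. Matrices are multiplied in cubic time. Linear systems over $\OO/(t^P)$ are solved in cubic time by Gaussian elimination with pivots of least valuation.

\begin{claim}\label{cl:shift}
Let $c_0,c_1,\dots$ be vectors of length $n$ whose entries are linear forms over $\OO$ in some indeterminates. Suppose that one linear substitution $S$ over $\OO$ turns $c_i$ into $c_{i+1}$ for every $i$. Then every $n\times n$ minor $f$ of $(c_0,c_1,\dots)$ satisfies $\nu(f)\ge\nu(\det(c_0,\dots,c_{n-1}))$.
\end{claim}
\begin{proof}
For $I=\{i_0<\dots<i_{n-1}\}$, let $f_I$ be the minor with columns $I$. Take new indeterminates $s_0,\dots,s_e$ with $e$ arbitrarily large, and put $s_h=0$ for other $h$. The substitution $\sum_hs_hS^h$ turns $c_i$ into $\sum_hs_hc_{i+h}$. By the Cauchy--Binet formula, it turns $\det(c_0,\dots,c_{n-1})$ into
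\[\sum_{I\subseteq\{0,\dots,e+n-1\}}\sigma_If_I,\qquad\sigma_I=\det(s_{i_a-c})_{0\le a,c<n}.\]
A substitution cannot decrease $\nu$. It therefore suffices to show that the Jacobi--Trudi determinants $\sigma_I$ are linearly independent over $\F$. Give $s_h$ the weight $h^2$. By the rearrangement inequality, the diagonal term $\prod_as_{i_a-a}$ is the unique term of least weight in $\sigma_I$. This term determines $I$, and independence follows.
\end{proof}

In the next five claims, $A$ is an integral $N\times N$ matrix, and $b,\kappa$ are positive integers with $N\le b\kappa\le2N$. The matrices $U$ and $V$ are integral, of sizes $b\times N$ and $N\times b$. Put
\[K_V=(V,AV,\dots,A^{\kappa-1}V),\qquad H_j=UA^jV,\qquad\tau_j=\tr A^j,\]
and let $K_U$ have the block rows $U,UA,\dots,UA^{\kappa-1}$. We write ``w.h.p.'' for ``except with probability $O(N^2/|\F|)$''.

\begin{claim}\label{cl:krylov}
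If $V$ is random, then w.h.p.\ there are integral matrices $C,C'$ and a monic $g\in\OO[x]$ of degree $\kappa$ such that $A^\kappa V=K_VC$ and $g(A)=K_VC'$. The transposed statements hold for random $U$.
\end{claim}
\begin{proof}
Regard the entries of $V=(v_0,\dots,v_{b-1})$ as indeterminates. The substitution $V\mapsto(v_1,\dots,v_{b-1},Av_0)$ shifts the columns of the infinite matrix $(V,AV,A^2V,\dots)$ by one place. Let $n\le N\le b\kappa$ be the rank of this matrix, and choose $n$ independent rows. By Claim~\ref{cl:shift}, the minor on these rows and the first $n$ columns has the least valuation among all minors on these rows. In particular it is nonzero. Write it as $t^\mu f$ with $\nu(f)=0$.

By Cramer's rule, every column is a combination of the first $n$ columns with coefficients in $\OO[V,1/f]$. For random $V$ the value of $f$ is a unit w.h.p., which gives $C$. In particular,
\[A^\kappa v_0=\sum_{j<\kappa}\sum_{l<b}c_{j,l}\,A^jv_l,\qquad c_{j,l}\in\OO[V,1/f].\]
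Differentiate this identity with respect to the $i$-th entry of $v_0$. With $e_i$ the $i$-th unit vector, we get
\[\Bigl(A^\kappa-\sum_{j<\kappa}c_{j,0}A^j\Bigr)e_i=\sum_{j<\kappa}\sum_{l<b}(\partial c_{j,l})\,A^jv_l.\]
The ring $\OO[V,1/f]$ is closed under differentiation. So $g=x^\kappa-\sum_jc_{j,0}x^j$ has the required property.
\end{proof}

We now perturb the sequence $H_j$ beyond the precision that we need. Put $\widetilde H_j=H_j+t^PZ_j$, with independent random $b\times b$ matrices $Z_j$. An algorithm that knows $H_j$ only modulo $t^P$ can produce such a sequence by drawing the higher coefficients at random.

Let $G_j=(\widetilde H_{a+c})_{0\le a,c<j}$. For $b\times b$ matrix polynomials $\Psi=\sum_a\Psi^{(a)}x^a$ and $\Phi=\sum_c\Phi^{(c)}x^c$, define
\[\langle\Psi,\Phi\rangle=\sum_{a,c}\Psi^{(a)}\widetilde H_{a+c}\Phi^{(c)}.\]
If $G_j$ is nonsingular, there are unique monic $\Phi_j$ and $\Psi_j$ of degree $j$ with $\langle x^a,\Phi_j\rangle=\langle\Psi_j,x^a\rangle=0$ for $0\le a<j$. Put $\Phi_0=\Psi_0=I$, $\Phi_{-1}=\Psi_{-1}=0$ and $\Delta_j=\langle\Psi_j,\Phi_j\rangle$.

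\begin{claim}\label{cl:regular}
Let $U$ be fixed and $V$ random. Then w.h.p., for all $1\le j\le\kappa$, the matrix $G_j$ is nonsingular and both $t^PG_j^{-1}$ and $\Phi_j$ are integral. The same holds for $\Psi_j$ if $U$ is random and $V$ is fixed.
\end{claim}
\begin{proof}
Regard the entries of $V$ and of all $Z_i$ as indeterminates. Consider the columns of the infinite block Hankel matrix $(\widetilde H_{a+c})_{0\le a<j,\,c\ge0}$. They are shifted by one place if we substitute for $V$ as before and shift the columns of $(Z_0,Z_1,\dots)$. By Claim~\ref{cl:shift}, no maximal minor has smaller valuation than $\det G_j$.

A minor whose columns are far apart is nonzero, because its entries contain distinct indeterminates from the $Z_i$. Hence $\det G_j\ne0$. Next, replace one column of $G_j$ by a very distant column. Each entry of the new column contains a term $t^Pz$ with a fresh indeterminate $z$. In the resulting minor, the coefficient of $z$ is $t^P$ times a cofactor of $G_j$, up to sign. Every cofactor arises in this way, so every entry of $t^P\operatorname{adj}G_j$ has valuation at least $\nu(\det G_j)$. Finally, by Cramer's rule the coefficients of $\Phi_j$ are maximal minors divided by $\det G_j$, up to sign.

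W.h.p.\ the random values preserve $\nu(\det G_j)$ for all $j\le\kappa$, and the claim follows.
\end{proof}

Assume these conclusions for $\Phi_j$. For $j<\kappa$, the matrix $\Delta_j^{-1}$ is the last diagonal block of $G_{j+1}^{-1}$, so $t^P\Delta_j^{-1}$ is integral. Expanding $x\Phi_j$ and $x\Psi_j$ in the orthogonal polynomials gives the usual recurrences
\begin{equation}\label{eq:three}
\begin{aligned}
\Phi_{j+1}&=x\Phi_j-\Phi_j\alpha_j-\Phi_{j-1}\beta_j,&
\alpha_j&=\Delta_j^{-1}\langle\Psi_j,x\Phi_j\rangle,&
\beta_j&=\Delta_{j-1}^{-1}\Delta_j,\\
\Psi_{j+1}&=x\Psi_j-\alpha_j'\Psi_j-\beta_j'\Psi_{j-1},&
\alpha_j'&=\langle\Psi_j,x\Phi_j\rangle\Delta_j^{-1},&
\beta_j'&=\Delta_j\Delta_{j-1}^{-1},
\end{aligned}
\end{equation}
with $\beta_0=\beta_0'=0$. Since the $\Phi_j$ are monic and integral, $\alpha_j$ and $\beta_j$ are integral.

\begin{claim}\label{cl:fast}
Under the conclusions of Claim~\ref{cl:regular}, the polynomials $\Phi_{\kappa-1}$ and $\Phi_\kappa$ can be computed modulo $t^{3P}$ from $\widetilde H_0,\dots,\widetilde H_{2\kappa-1}$ in time $\tO(b^3\kappa P)$. The same holds for $\Psi_{\kappa-1}$ and $\Psi_\kappa$.
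\end{claim}
\begin{proof}
We compute modulo $t^{4P}$. Starting from $\widehat\Phi_{-1}=0$ and $\widehat\Phi_0=I$, step $j$ chooses integral $\alpha,\beta$ and sets
\[\widehat\Phi_{j+1}=x\widehat\Phi_j-\widehat\Phi_j\alpha-\widehat\Phi_{j-1}\beta.\]
Put $\rho_j(a)=\langle x^a,\widehat\Phi_j\rangle$. We maintain $\rho_j(a)\equiv0\pmod{t^{4P}}$ for $0\le a<j$. Since $t^PG_j^{-1}$ is integral, this implies $\widehat\Phi_j\equiv\Phi_j\pmod{t^{3P}}$.

As $\rho_{j+1}(a)=\rho_j(a+1)-\rho_j(a)\alpha-\rho_{j-1}(a)\beta$, the invariant is preserved if
\[\rho_{j-1}(j-1)\,\beta\equiv\rho_j(j),\qquad
\rho_j(j)\,\alpha\equiv\rho_j(j+1)-\rho_{j-1}(j)\,\beta\pmod{t^{4P}}.\]
For $j=0$ we take $\beta=0$ and omit the first congruence.

We check that integral solutions exist. For $i\le j$ we have $\rho_i(i)\equiv\Delta_i\pmod{t^{3P}}$, so $t^P\rho_i(i)^{-1}$ is integral. Hence each congruence has an exact integral solution as soon as it has an integral solution modulo $t^P$. The matrix $\beta_j$ solves the first one modulo $t^{3P}$. So the first one is solvable, and every solution agrees with $\beta_j$ modulo $t^{2P}$. Then $\alpha_j$ solves the second one modulo $t^{2P}$, so it is solvable too.

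We organize the steps by divide and conquer, as in~\cite{BL}. The steps $j,\dots,j+\ell-1$ depend only on $\rho_{j-1}(a)$ and $\rho_j(a)$ for $j-1\le a\le j+2\ell-1$. Together they multiply $(\widehat\Phi_j,\widehat\Phi_{j-1})$ on the right by a $2b\times2b$ polynomial matrix of degree at most $\ell$. Compute this matrix recursively for the first half of the steps. One polynomial product then gives the values needed by the second half. Recurse on that half and multiply the two matrices. In total this takes $\tO(b^3\kappa)$ operations modulo $t^{4P}$.
\end{proof}

\begin{claim}\label{cl:extend}
Let $J\ge\kappa$.
\begin{enumerate}
\item Let $V$ be random, and let $U$ be fixed with $UA^\kappa=CK_U$ for an integral $C$. From $H_j\bmod t^P$ for $j<2\kappa$, we can w.h.p.\ compute $H_j\bmod t^P$ for $j<J$ in time $\tO(b^3JP)$.
\item Suppose that $\zeta_0,\zeta_1,\ldots\in\OO$ satisfy, modulo $t^P$, an unknown monic recurrence of order $2\kappa$ over $\OO$. From the first $6\kappa$ terms modulo $t^P$, we can w.h.p.\ compute the first $J$ terms modulo $t^P$ in time $\tO(JP)$.
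\end{enumerate}
\end{claim}
\begin{proof}
(1) Compute $\Phi_\kappa$ by Claim~\ref{cl:fast}. Then $UA^a\sum_cA^cV\Phi_\kappa^{(c)}\equiv0\pmod{t^P}$ for $a<\kappa$. By the hypothesis on $U$, this holds for all $a\ge0$. Thus $\bigl(\sum_jH_jz^j\bigr)\,z^\kappa\Phi_\kappa(1/z)$ is, modulo $t^P$, a polynomial of degree less than $\kappa$. The known terms determine this polynomial. The second factor has constant term $I$, so one power series division gives the later terms.

(2) Put $\ell=2\kappa$. After changing the terms by multiples of $t^P$, we may assume that the recurrence is exact. Then $(\zeta_i,\dots,\zeta_{i+\ell-1})=U_0A_0^i$ for a fixed integral row $U_0$ and an integral companion matrix $A_0$. Choose a random $s\in\OO^\ell$ and put
\[h_i=\zeta_{i+\ell}+\sum_{a<\ell}s_a\zeta_{i+a}=U_0A_0^iV_0.\]
Here $V_0$ is $s$ plus the last column of $A_0$, so it is random. We know $h_i$ for $i<2\ell$. Part~(1) applies with block size $1$ and order $\ell$, by the Cayley--Hamilton theorem, and extends the sequence $h_i$. One more power series division recovers the $\zeta_i$.
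\end{proof}

\begin{claim}\label{cl:trace}
Let $U$ and $V$ be random and let $J\ge6\kappa$. From $H_j$ and $\tau_j$ modulo $t^{2P}$ for $j<6\kappa$, we can w.h.p.\ compute $H_j$ and $\tau_j$ modulo $t^P$ for $j<J$ in time $\tO(b^3JP)$.
\end{claim}
\begin{proof}
Claims~\ref{cl:krylov} and~\ref{cl:extend}(1), the latter with precision $2P$, give $H_j\bmod t^{2P}$ for $j<J+2\kappa$. It remains to extend the traces. Take a fresh perturbation at precision $P$, and put $G=G_\kappa$ and $\Gamma=K_UK_V$. Then $G\equiv\Gamma\pmod{t^P}$, so $G^{-1}\Gamma=I-G^{-1}(G-\Gamma)$ is integral by Claim~\ref{cl:regular}. Define
\[\theta_j=\tr(G^{-1}K_UA^jK_V).\]
By Claim~\ref{cl:krylov}, $A^jK_V$ is $K_V$ times an integral matrix. Hence $\theta_j\in\OO$.

We first show that $\zeta_j=\tau_j-\theta_j$ has a short recurrence. We have $\zeta_j=\tr((I-\Pi)A^j)$, where $\Pi=K_VG^{-1}K_U$. Claim~\ref{cl:krylov} gives monic $g,h$ of degree $\kappa$ and integral $C',C''$ with $g(A)=K_VC'$ and $h(A)=C''K_U$. So $A^jg(A)h(A)=K_VY_jK_U$ for an integral $Y_j$, and
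\[\tr\bigl((I-\Pi)A^jg(A)h(A)\bigr)=\tr\bigl(Y_j(\Gamma-\Gamma G^{-1}\Gamma)\bigr)=\tr\bigl(Y_j(G-\Gamma)G^{-1}\Gamma\bigr)\equiv0\pmod{t^P}.\]
Thus $gh$ is a monic recurrence of order $2\kappa$ for $\zeta_j$ modulo $t^P$.

Next we compute the $\theta_j$. Let $W_i$ be the sum of the blocks $(G^{-1})_{c,a}$ with $a+c=i$. Then
\begin{equation}\label{eq:theta}
\theta_j=\sum_{i\le2\kappa-2}\tr(W_iH_{i+j}).
\end{equation}
Orthogonality gives $(G^{-1})_{c,a}=\sum_{j<\kappa}\Phi_j^{(c)}\Delta_j^{-1}\Psi_j^{(a)}$. By~\eqref{eq:three}, the following sum telescopes, which is the Christoffel--Darboux formula:
\[(x-x')\sum_{j<\kappa}\Phi_j(x)\Delta_j^{-1}\Psi_j(x')
=\Phi_\kappa(x)\Delta_{\kappa-1}^{-1}\Psi_{\kappa-1}(x')-\Phi_{\kappa-1}(x)\Delta_{\kappa-1}^{-1}\Psi_\kappa(x').\]
Differentiating in $x$ and setting $x'=x$ yields
\[\sum_iW_ix^i=\frac{d\Phi_\kappa}{dx}\,\Delta_{\kappa-1}^{-1}\Psi_{\kappa-1}-\frac{d\Phi_{\kappa-1}}{dx}\,\Delta_{\kappa-1}^{-1}\Psi_\kappa.\]
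Claim~\ref{cl:fast} gives the four polynomials, and hence $\Delta_{\kappa-1}$, modulo $t^{3P}$. Solving $\Delta_{\kappa-1}Y\equiv t^PI\pmod{t^{3P}}$ gives $t^P\Delta_{\kappa-1}^{-1}$ modulo $t^{2P}$. So we know the integral matrices $t^PW_i$ modulo $t^{2P}$. By~\eqref{eq:theta}, one polynomial product gives $t^P\theta_j\bmod t^{2P}$, and thus $\theta_j\bmod t^P$, for all $j<J$.

We now know $\zeta_j\bmod t^P$ for $j<6\kappa$. Extend this sequence by Claim~\ref{cl:extend}(2), and output $\tau_j=\zeta_j+\theta_j$.
\end{proof}

We can now prove the lemma. Write $M(y)=M_0+\sum_iy_iM_i$ and choose a random $y^*\in\F^k$. Since $D$ is nonzero modulo $t$, the matrix $M(y^*)$ is invertible with probability at least $1-N/|\F|$. Then
\[D(y^*+y)=\det M(y^*)\cdot\det\Bigl(I-\sum_iy_iA_i\Bigr),\qquad A_i=-M(y^*)^{-1}M_i.\]
Compute the $A_i$ modulo $t^P$, and from now on treat these truncations as exact matrices over $\OO$. For $y=(y_1,\dots,y_{k-1})$ put
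\[A(y)=y_1A_1+\dots+y_{k-1}A_{k-1}+A_k.\]
It suffices to compute $\det(I-zA(y))$ modulo $t^P$. Its coefficient of $z^j$ is the degree-$j$ homogeneous part of $\det(I-\sum_iy_iA_i)$ with $y_k=1$, and a Taylor shift then gives $D$.

Let $B=2^{\lceil\sqrt{\log_2N}\rceil}$, and let $L$ be the least integer with $B^L\ge N$. Both $B$ and $2^L$ are $N^{o(1)}$. For $0\le i\le L$ put
\[\kappa_i=B^i,\qquad b_i=\lceil N/\kappa_i\rceil,\qquad P_i=2^{L-i}P.\]
Draw two random $N\times N$ matrices. Let $U_i$ consist of the first $b_i$ rows of one, and $V_i$ of the first $b_i$ columns of the other. At \emph{stage $i$} we know
\[U_iA(y)^jV_i\quad\text{and}\quad\tr A(y)^j\qquad(j<6\kappa_i)\]
modulo $t^{P_i}$, as polynomials in $y$. Their degrees are at most $j$. Stage $0$ is reached directly in time $N^3\tO(P_0)$.

To pass from stage $i<L$ to stage $i+1$, evaluate the known polynomials on the grid $\{0,\dots,6\kappa_{i+1}-1\}^{k-1}$. At each grid point, apply Claim~\ref{cl:trace} with $J=6\kappa_{i+1}$. Then interpolate, and keep the leading $b_{i+1}\times b_{i+1}$ blocks. Since $\kappa_i<N$, $b_i\kappa_i\le2N$ and $k\ge3$, the time is
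\[\tO\bigl(\kappa_{i+1}^{\,k}\,b_i^3\,P_i\bigr)\le\tO\bigl(B^k\,\kappa_i^{\,k-3}\,N^3\,2^LP\bigr)\le N^{k+o(1)}\tO(P).\]

At stage $L$ we know $\tr A(y)^j$ modulo $t^P$ for all $j\le N$. As the characteristic of $\F$ exceeds $N$,
\[\det(I-zA(y))\equiv\exp\Bigl(-\sum_{j=1}^N\frac{\tr A(y)^j}{j}\,z^j\Bigr)\pmod{z^{N+1}}.\]
We evaluate this expression on $\{0,\dots,N\}^{k-1}$ and interpolate, within the same time bound.

Claim~\ref{cl:trace} is applied $N^{k-1+o(1)}$ times in total, always to a matrix $A(y)$ that is independent of $U_i$ and $V_i$. By the union bound, the error probability is at most $N^{k+1+o(1)}/|\F|=o(1)$. \qed

\end{document}
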